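\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CH{\textup{CH}}
\def\cl{\textup{cl}}
\def\Spec{\textup{Spec}}
\def\coker{\operatorname{coker}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Beilinson's Hodge conjecture at the generic point]
{Integral and Rational Coefficients in Beilinson's Hodge Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X/\CC$ be a smooth projective variety. De Jeu and Lewis deduced from the
norm residue theorem that the cycle class map $\cl_{m,m}$ at the generic point
of $X$ has the same cokernel over $\ZZ$ as over $\QQ$. Using coefficients in
$\QQ/\ZZ$, we reduce this deduction to one application of the snake lemma. We
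also show, by classical arguments, that only the surjectivity of the norm
residue map is needed, and that this much cannot be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U/\CC$ be a smooth quasi-projective variety, with cycle class map
\[
\cl_{r,m}:\CH^r(U,m;\QQ)\to\Gamma\big(H^{2r-m}(U,\QQ(r))\big),
\]
where $\Gamma$ denotes Hodge classes of type $(0,0)$. Beilinson's conjecture
\cite{Be} that this map is onto fails in general \cite{Ja}. De Jeu and Lewis
\cite{dJ-L} conjecture that it does hold in the limit over the non-empty Zariski
open subsets $U$ of a smooth projective variety $X$. For $r=m$ the limit map
$\lim(\cl_{m,m})$ has the integral form
\[
d\log_m:\CH^m(\Spec(\CC(X)),m)\to\Gamma\big(H^m(\CC(X),\ZZ(m))\big).
\]
Their main theorem compares the two. We state it together with the
torsion-freeness that underlies their description of the target of $d\log_m$
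(see Theorems~1.1 and~7.7(i) of \cite{dJ-L}).

\begin{theorem}\label{main}
For every smooth projective $X/\CC$ and every $m\ge0$, the group
$H^m(\CC(X),\ZZ(m))$ is torsion-free, and the natural map
\[
\coker(d\log_m)\to\coker(\lim(\cl_{m,m}))
\]
is an isomorphism. Thus either both maps are onto, or neither is.
\end{theorem}

The proof in \cite{dJ-L} starts from the norm residue theorem of Rost and
Voevodsky, formerly the Bloch-Kato conjecture. After establishing
torsion-freeness, it shows that the Hodge classes form a saturated subgroup,
identifies five groups modulo each integer $l$, and deduces that
$\coker(d\log_m)$ is uniquely divisible. This paper does the following.

\smallskip\noindent
$\bullet$ Section~\ref{one} proves Theorem~\ref{main} without these three
intermediate steps. With coefficients in $\QQ/\ZZ$, the map in the theorem lies
in an exact sequence between the kernel and the cokernel of the norm residue
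map. The later sections are not needed for this proof.

\smallskip\noindent
$\bullet$ Like the original proof, ours quotes the norm residue theorem and
does not simplify it. Section~\ref{two} determines how much of it is needed.
Classical arguments show that Theorem~\ref{main} follows from the surjectivity
of the norm residue map for complex function fields, and also implies it. So
any proof of Theorem~\ref{main} must use, or in effect reprove, that
surjectivity.

\smallskip\noindent
$\bullet$ The appendix gives a direct proof of the counterexamples for $r>m>0$
in \cite[Thm.~5.1]{dJ-L}, with no weight spectral sequence and no Abel-Jacobi
maps.

\smallskip
Several ideas are borrowed. Bloch observed that the Bloch-Kato conjecture kills
torsion classes at the generic point \cite[Lecture~5]{B1}. Comparing integral
and rational cycle maps through torsion coefficients is a familiar device; it
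underlies the \'etale form of the Hodge conjecture due to Rosenschon and
Srinivas \cite{R-S}. That surjectivity of the norm residue map forces
injectivity is due to Suslin and Voevodsky \cite{S-V}, who used motivic
cohomology; see also Gille \cite{Gi}. The use of generic fields to pass from
divisibility to vanishing, as in Section~\ref{two}, goes back, as far as we
know, to Merkurjev \cite{Me}.

\section{Notation}

(i) $F=\CC(X)$. By resolution of singularities, $F$ runs through all finitely
generated extensions of $\CC$. For an abelian group $A$ we put
\[
H^i(F,A)=\varinjlim_{U\subset X}H^i(U(\CC),A).
\]
Each $U(\CC)$ has the homotopy type of a finite complex, so $H^i(F,-)$ commutes
with direct limits. Outside the appendix we suppress Tate twists, by dividing by
powers of $2\pi\mathrm i$.

\smallskip
(ii) $K_m(F)$ is the Milnor $K$-group. It equals $\CH^m(\Spec(F),m)$ by the
theorem of Nesterenko-Suslin and Totaro \cite{T}. The cycle class map is
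\[
c:K_m(F)\to H^m(F,\ZZ),\qquad
\{f_1,\dots,f_m\}\mapsto f_1^*\theta\cup\dots\cup f_m^*\theta,
\]
where $\theta=[dz/2\pi\mathrm i z]$ generates $H^1(\CC^\times,\ZZ)$. It induces
maps $K_m(F)\otimes A\to H^m(F,A)$, natural in $A$. For $A=\QQ/\ZZ$ we write
\[
h_m:K_m(F)\otimes\QQ/\ZZ\to H^m(F,\QQ/\ZZ).
\]

\smallskip
(iii) $\Gamma_\QQ\subseteq H^m(F,\QQ)$ is the $\QQ$-subspace of Hodge classes
of type $(m,m)$. The group $\Gamma_\ZZ$ of integral Hodge classes is its
preimage in $H^m(F,\ZZ)$. The maps $d\log_m$ and $\lim(\cl_{m,m})$ are $c$ and
$c\otimes\QQ$, with targets $\Gamma_\ZZ$ and $\Gamma_\QQ$.

\smallskip
(iv) For $A=\ZZ/n$ or $\QQ/\ZZ$, Artin's comparison theorem
\cite[III.3.12]{Mi} identifies $H^i(F,A)$ with the Galois cohomology of $F$.
Here $\ZZ/n=\mu_n$ via $e^{2\pi\mathrm i/n}$, and $f^*\theta$ modulo $n$ is the
Kummer class of $f$. Hence $c$ modulo $n$ is the norm residue map.

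\section{Integral coefficients I: the proof}\label{one}

The one result that we quote is the following.

\begin{theorem}[Rost, Voevodsky; \cite{V}, \cite{W}]\label{BK}
The norm residue map $K_m(F)/n\to H^m(F,\ZZ/n)$ is bijective for all $m\ge0$
and $n\ge1$.
\end{theorem}

In the direct limit over $n$, this says that every $h_m$ is bijective, which is
all we use.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $h_{m-1}$ is onto, every class in $H^{m-1}(F,\QQ/\ZZ)$ lifts to
$H^{m-1}(F,\QQ)$. (For $m=0$ there is nothing to lift.) The cohomology sequence
of $0\to\ZZ\to\QQ\to\QQ/\ZZ\to0$ therefore shows that
\[
0\to H^m(F,\ZZ)\to H^m(F,\QQ)\to H^m(F,\QQ/\ZZ)
\]
is exact. So $H^m(F,\ZZ)$ is torsion-free, and the commutative diagram
\begin{equation}\label{diagram}
\minCDarrowwidth14pt
\begin{CD}
@. K_m(F) @>>> K_m(F)\otimes\QQ @>>> K_m(F)\otimes\QQ/\ZZ @>>> 0\\
@. @VV{d\log_m}V @VV{\lim(\cl_{m,m})}V @VV{h_m}V @.\\
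0 @>>> \Gamma_\ZZ @>>> \Gamma_\QQ @>>> H^m(F,\QQ/\ZZ) @.
\end{CD}
\end{equation}
has exact rows. By the snake lemma,
\[
\ker(h_m)\to\coker(d\log_m)\to\coker(\lim(\cl_{m,m}))\to\coker(h_m)
\]
is exact, and its outer terms are zero.
\end{proof}

\begin{rem}\label{any}
No Hodge theory was used. We may replace $\Gamma_\QQ$ by any $\QQ$-subspace of
$H^m(F,\QQ)$ containing the symbols, and $\Gamma_\ZZ$ by its preimage. Taking
the whole space, we find that
\[
D:=H^m(F,\ZZ)/c(K_m(F))
\]
is a $\QQ$-vector space.

The remaining assertions of \cite[Thm.~7.7]{dJ-L} follow at once. The group
$H^m(F,\ZZ)/\Gamma_\ZZ$ is the quotient of $D$ by the subspace
$\coker(d\log_m)$, so it is uniquely divisible. If $c(\xi)=0$ and $n\ge1$, then
$\xi=n\eta$ by Theorem~\ref{BK}, and $c(\eta)=0$ by torsion-freeness. Hence
$\ker(d\log_m)$ is divisible.
\end{rem}

\section{Integral coefficients II: the input is necessary}\label{two}

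Theorem~\ref{BK} is not used in this section. We compare three statements,
each made for all $F$ and all $m\ge0$:

\smallskip\noindent
(A) the conclusions of Theorem~\ref{main} hold;

\smallskip\noindent
(B) $h_m$ is bijective;

\smallskip\noindent
(C) $K_m(F)\to H^m(F,\ZZ/n)$ is onto for all $n\ge1$.

\smallskip
Besides Kummer theory, we need three classical facts
\cite[\S\S2.3, 6.9, 7.2, 7.3, 7.5]{G-S}.
\begin{enumerate}
\item[(a)] (Milnor, Faddeev) Let $R_m$ be either $K_m(-)\otimes\QQ/\ZZ$ or
$H^m(-,\QQ/\ZZ)$. The residues at the closed points $x$ of $\mathbb A^1_F$
give an exact sequence
\[
0\to R_m(F)\to R_m(F(t))\to\textstyle\bigoplus_x R_{m-1}(F(x))\to0.
\]
The maps $h_m$ and $h_{m-1}$ commute with the residues up to sign.
\item[(b)] For a finite extension $L/E$, both functors have norm maps
$R_m(L)\to R_m(E)$, and these commute with $h_m$. Restriction followed by the
norm is multiplication by $[L:E]$.
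\item[(c)] (Speiser) If $F'/F$ is finite Galois with group $G$, then an
$F'$-vector space with a semilinear $G$-action has a basis of invariant vectors.
\end{enumerate}

\begin{prop}\label{div}
If $\ker(h_m)$ and $\coker(h_m)$ are divisible for all $F$ and $m$, then
{\rm(B)} holds.
\end{prop}

\begin{proof}
We use induction on $m$, noting that $h_0$ is the identity. Let $m\ge1$. By (a)
and the induction hypothesis, $F\subset F(t)$ induces isomorphisms on
$\ker(h_m)$ and $\coker(h_m)$; this observation is due to Bloch. For $F=\CC$
the source and target of $h_m$ vanish. So $h_m$ is bijective for all fields
$\CC(t_1,\dots,t_N)$.

Next let a finite group $G$ act on $L=\CC(x_g:g\in G)$ by translating the
indices, and put $E=L^G$. By (b), the kernel and cokernel of $h_m$ over $E$ are
killed by $|G|$. As they are divisible, $h_m$ is bijective over $E$.

Now let $F$ be arbitrary, and let $F'/F$ be a finite Galois extension with
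group $G$. Let $M$ be the fixed field of the diagonal action of $G$ on
$F'(x_g:g\in G)$. It contains $F$ and $E$. By (c), the $F'$-span of the $x_g$
has an invariant basis $y_1,\dots,y_N$, and then $M=F(y_1,\dots,y_N)$. Hence
\begin{equation}\label{stable}
F\subset M\ \text{ induces isomorphisms on $\ker(h_m)$ and $\coker(h_m)$.}
\end{equation}
A cohomology class $b$ of $G$ inflates to Galois cohomology classes $b_F$ and
$b_E$. These agree over $M$, because $F'/F$ and $L/E$ induce the same
$G$-extension of $M$.

Any class in $H^m(F,\QQ/\ZZ)$ equals $b_F$ for suitable $F'$ and $b$. Over $M$
it agrees with $b_E$, which is in the image of $h_m$. By \eqref{stable}, $h_m$
is onto over $F$.

Finally suppose that $h_m(\xi\otimes\frac1n)=0$, with
$\xi=\sum_i\{a_{i1},\dots,a_{im}\}$ in $K_m(F)$. For $F'$ large enough, the
Kummer class of each $a_{ij}$ is inflated from some
$\chi_{ij}\in H^1(G,\ZZ/n)$, and $\sum_i\chi_{i1}\cup\dots\cup\chi_{im}$ maps
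to zero in $H^m(G,\QQ/\ZZ)$ under $\frac1n:\ZZ/n\to\QQ/\ZZ$. Choose
$a'_{ij}\in E^\times$ with Kummer class $(\chi_{ij})_E$, and put
$\xi'=\sum_i\{a'_{i1},\dots,a'_{im}\}$. Then $h_m(\xi'\otimes\frac1n)=0$ over
$E$, so $\xi'\otimes\frac1n=0$. Each $a_{ij}/a'_{ij}$ is an $n$-th power in
$M$, so $\xi\otimes\frac1n$ vanishes over $M$. By \eqref{stable} it vanishes
over $F$.
\end{proof}

\begin{theorem}
Each of {\rm(A)}, {\rm(B)} and {\rm(C)} implies the other two, without appeal
to Theorem~\ref{BK}.
\end{theorem}

\begin{proof}
Section~\ref{one} shows that (B) implies (A) and the divisibility of $D$. Thus
$H^m(F,\ZZ)=c(K_m(F))+nH^m(F,\ZZ)$. This group maps onto $H^m(F,\ZZ/n)$ because
$H^{m+1}(F,\ZZ)$ is torsion-free, so (C) follows as well.

Conversely, assume (A) or (C). We claim that all $H^i(F,\ZZ)$ are torsion-free
and that $D_{\rm tor}$ is divisible. Under (A) the first assertion is given.
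A class with a non-zero multiple in $c(K_m(F))$ lies in $\Gamma_\ZZ$, so
$D_{\rm tor}$ lies in the $\QQ$-vector space $\coker(d\log_m)$ and is zero.
Under (C), the maps $H^{i-1}(F,\ZZ)\to H^{i-1}(F,\ZZ/n)$ are onto, which gives
the first assertion. Also $K_m(F)$ maps onto the subgroup $H^m(F,\ZZ)/n$ of
$H^m(F,\ZZ/n)$. So $D$ is divisible, and therefore so is $D_{\rm tor}$.

Since $H^{m+1}(F,\ZZ)$ is torsion-free, $\coker(h_m)$ is a quotient of
$H^m(F,\QQ)$, hence divisible. Since $H^m(F,\ZZ)$ is torsion-free,
\eqref{diagram} has exact rows when $\Gamma_\ZZ$ and $\Gamma_\QQ$ are replaced
by $H^m(F,\ZZ)$ and $H^m(F,\QQ)$. The snake lemma then gives an exact sequence
\[
\ker(c\otimes\QQ)\to\ker(h_m)\to D_{\rm tor}\to0 .
\]
The first and third groups are divisible, hence so is $\ker(h_m)$. Now
Proposition~\ref{div} gives (B).
\end{proof}

\section{Appendix: The counterexamples revisited}

The hypersurface and the two points below are as in \cite{dJ-L}, and the
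mechanism for $m=1$ is Jannsen's \cite[Cor.~9.11]{Ja}. We reach larger $m$ by
taking products with $\CC^\times$.

We use the localization sequence for higher Chow groups \cite{B2}. For a
smooth closed subset $Z$ of codimension $e$ in a smooth variety $Y$, it reads
\[
\CH^r(Y\setminus Z,m)\xrightarrow{\partial}\CH^{r-e}(Z,m-1)\to\CH^r(Y,m-1).
\]
The cycle class maps carry it, up to sign, to the Gysin sequence of mixed Hodge
structures, with $\partial$ going to the residue. We also use the
Mumford-Roitman theorem in the following form (see \cite{B-S}): a smooth
projective $W/\CC$ with a non-zero holomorphic form of positive degree has
points $P,Q$ with $P-Q\ne0$ in $\CH_0(W)\otimes\QQ$.

\begin{theorem}[{\cite[Thm.~5.1]{dJ-L}}]
If $0<m<r\le d$, then $\cl_{r,m}$ is not onto for some smooth quasi-projective
$U/\CC$ of dimension $d$.
\end{theorem}

\begin{proof}
Put $n=r-m+1\ge2$, and let $W\subset\PP^{n+1}$ be a smooth hypersurface of
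degree $n+2$. Its canonical bundle is trivial, so we can choose $P,Q$ as above.
Let $U_0=W\setminus\{P,Q\}$. By the Lefschetz hyperplane theorem and duality,
$H^{2n-1}(W,\QQ)=0$. The residue therefore identifies $H^{2n-1}(U_0,\QQ(n))$
with $\QQ(0)\cdot(P-Q)$, and the class $\gamma$ with residue $P-Q$ is a Hodge
class. If $\gamma=\cl_{n,1}(\xi)$, then $P-Q=\pm\partial\xi$ vanishes in
$\CH_0(W)\otimes\QQ$, a contradiction. So $\cl_{n,1}$ is not onto for $U_0$.

Suppose that a Hodge class $\delta$ on a smooth variety $Y$ is not in the image
of $\cl_{s,k}$. Then $\delta\times[d\log t]$ on $Y\times\CC^\times$ is not in
the image of $\cl_{s+1,k+1}$, because its residue along $Y\times\{0\}$ is
$\pm\delta$. By homotopy invariance, the pull-back of $\delta$ to $Y\times\CC$
is not in the image of $\cl_{s,k}$. Hence
\[
U=U_0\times(\CC^\times)^{m-1}\times\CC^{d-r}
\]
has the required property, and its dimension is $d$.
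\end{proof}

\end{document}
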